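\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\EE{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\Ind{\mathbf{1}}
\newcommand\Leb{\mathrm{Leb}}
\newcommand\cA{\mathcal{A}}
\newcommand\uc{\underline{c}}
\newcommand\uV{\underline{V}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\loc{\xrightarrow{\ \mathrm{loc}\ }}

\begin{document}

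\title{Asymptotic profiles of\\ growth-fragmentation equations\\ beyond Malthusian behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bertoin and Watson gave two conditions under which solutions of the growth-fragmentation equation, divided by an exponential function of time, converge to an asymptotic profile. Both are known to be necessary. We ask whether a profile still exists when other normalisations are allowed. Under the first condition alone, we prove convergence in local total variation outside a set of times of density zero, and show that this bound on the exceptional set is optimal. We then give criteria under which there are no exceptional times, and under which the first condition can be dropped as well. For standard self-similar kernels and asymptotically linear growth, these criteria apply as soon as two explicit constants, attached to small and to large masses, are different. When the constants coincide the profile may fail to exist, even for uniform binary fragmentation.
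\end{abstract}

\section{Introduction}

The subject of this article is the shape taken at large times by solutions of the growth-fragmentation equation, when they do not grow or decay at a purely exponential rate. The equation reads
\[
 \partial_t u_t(x)+\partial_x(c(x)u_t(x))=\int_x^\infty u_t(y)k(y,x)\,\dd y-K(x)u_t(x).
\]
Here $u_t(x)$ is the concentration of particles of mass $x>0$, which grow at speed $c(x)$ and produce fragments of mass $y<x$ at rate $k(x,y)$. Splitting conserves mass, so that $K(x)=\int_0^x\bar k(x,y)\,\dd y$, where $\bar k(x,y)=x^{-1}yk(x,y)$. Solutions are described by the semigroup $(T_t)_{t\ge0}$ generated by
\[
 \cA f(x)=c(x)f'(x)+\int_0^xf(y)k(x,y)\,\dd y-K(x)f(x).
\]
We write $\mu^x_t$ for the solution started from $\delta_x$, so that $\ip{\mu_t^x}{f}=T_tf(x)$.

Bertoin and Watson \cite{BW} studied $T_t$ through the Markov process $X$ which grows at speed $c$ and jumps from $x$ to $y$ at rate $\bar k(x,y)$. With $\uc(x)=c(x)/x$ and $H(y)=\inf\{t>0:X_t=y\}$, they set
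\[
 \mathcal E_t=\exp\Bigl(\int_0^t\uc(X_s)\,\dd s\Bigr),\qquad
 L_{x,y}(q)=\EE_x\bigl[\e^{-qH(y)}\mathcal E_{H(y)};H(y)<\infty\bigr],
\]
and defined the spectral radius by $\rho=\inf\{q:L_{x,x}(q)<1\}$. Their main result \cite[Theorem 5.3]{BW} is that $\e^{-\rho t}\mu_t^x$ converges vaguely to a non-zero limit, provided that
\begin{equation}\label{e:rec}
 L_{x,x}(\rho)=1
\end{equation}
and
\begin{equation}\label{e:pos}
 |L'_{x,x}(\rho)|<\infty .
\end{equation}
This is known as Malthusian behaviour. We call the equation \emph{recurrent} if \eqref{e:rec} holds, and \emph{transient} otherwise.

Bertoin \cite{Ber} later proved that \eqref{e:rec} and \eqref{e:pos} are also necessary for Malthusian behaviour, and gave a criterion for exponential convergence. Such criteria are now available for wide classes of coefficients; see \cite{BCGM,CGY,Cav,VW}. Much less is known when \eqref{e:rec} or \eqref{e:pos} fails. Under \eqref{e:rec} there is a ratio limit theorem for time integrals \cite[Remark 5.5]{BW}. At fixed times, the results we know of concern linear growth and homogeneous fragmentation, where the equation can be solved explicitly \cite{BW16,DE}.

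Our purpose is to find out when $\mu_t^x$, divided by a suitable function of time, converges. We work under the standing assumptions of \cite{BW}, and write $\loc$ for convergence in total variation on every compact set. Our first result, Theorem~\ref{t:rec}, removes \eqref{e:pos} and puts nothing in its place. For every recurrent equation there is a set $D\subset[0,\infty)$ of density one such that, for all $x>0$,
\begin{equation}\label{e:main}
 \frac{\mu_t^x}{\e^{\rho t}a(t)}\loc \bar\ell(x)\,\nu\qquad\text{as }t\to\infty,\ t\in D.
\end{equation}
The function $\bar\ell$ is that of \cite{BW}, $\nu$ is an eigenmeasure, and $a(t)=\e^{o(t)}$ is an increment of a renewal function. Under \eqref{e:pos}, we recover the theorem of Bertoin and Watson.

One would like to have convergence at all times and for all equations. This is false, for two separate reasons. In the recurrent case, no bound better than $o(t)$ holds for the measure of $[0,t]\setminus D$ (Proposition~\ref{p:sharp}). In the transient case, convergence may fail along every set of positive lower density (Theorem~\ref{t:tie}).

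Nonetheless, we obtain convergence at all times under conditions on the coefficients near $0$ and $\infty$. Theorem~\ref{t:all} shows that one can take $D=[0,\infty)$ in \eqref{e:main} under a mild non-degeneracy assumption. Theorem~\ref{t:trans} dispenses with both \eqref{e:rec} and \eqref{e:pos} when one boundary point is subcritical. As an illustration, let $k(x,y)=2K(x)/x$, and let $\uc$ and $K$ be positive and continuous, with positive limits $c_0,K_0$ at $0$ and $c_\infty,K_\infty$ at $\infty$. Then the normalised solution converges to an eigenmeasure whenever
\[
 2\sqrt{2c_0K_0}-c_0-K_0\ne2\sqrt{2c_\infty K_\infty}-c_\infty-K_\infty,
\]
and Theorem~\ref{t:tie} shows that this condition cannot be omitted. We do not obtain a necessary and sufficient condition for convergence in the transient case, nor any rate of convergence.

These questions have counterparts for Markov chains in discrete time, from which we borrow several ideas. The reduction of ratio limit theorems to a renewal sequence is found in \cite{Orey,Num}, and Dyson's example (see \cite{Chung}) shows that recurrence alone does not give convergence at all times. To our knowledge, the idea of discarding a set of times of density zero goes back to Molchanov \cite{Mol} (see also Shur \cite{Shur}), and we claim no novelty for the discrete-time analogue of Theorem~\ref{t:rec}. The binomial smoothing in Section~\ref{s:all} descends from \cite{CE,KO}. Kesten \cite{Kes} treated transient chains on a half-line with bounded jumps, using uniqueness of the invariant measure, and gave an example with no limit; see also \cite{FM}. In our setting the jumps are unbounded, there are two boundary points, and the motion between jumps is deterministic.

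The article is arranged as follows. Section~\ref{s:ren} introduces the renewal measures on which the proofs rest. Section~\ref{s:rec} treats the recurrent case, Section~\ref{s:all} removes the exceptional times, and Section~\ref{s:trans} removes the assumption of recurrence. Section~\ref{s:lin} is devoted to asymptotically linear growth.

\section{Renewal measures and an eigenmeasure}\label{s:ren}

As in \cite{BW}, we assume throughout that $\uc$ is continuous, positive and bounded, that $x\mapsto\bar k(x,\cdot)$ is a continuous bounded map from $(0,\infty)$ to $L^1(\dd y)$, and that $\PP_x(H(y)<\infty)>0$ for all $x,y>0$. Fix $x_0>0$ and put
\[
 W_t=\e^{-\rho t}\mathcal E_t,\qquad P_tg(x)=\EE_x[W_tg(X_t)],\qquad \ell(x)=L_{x,x_0}(\rho),\qquad\bar\ell(x)=x\ell(x).
\]
We use the following facts from \cite[Sections 2--4]{BW}. The number $\rho$ is finite and does not depend on $x$. We have $L_{x,x}(\rho)\le1$, with equality either for all $x$ or for none. Finally, the Feynman--Kac formula holds:
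\begin{equation}\label{e:fk}
 \mu_t^x(\dd y)=\e^{\rho t}\,\frac xy\,P_t(x,\dd y).
\end{equation}

Let $(\phi_s)_{s\in\RR}$ be the flow of the vector field $c$, and let $C_0=\|\uc\|_\infty+\|K\|_\infty+|\rho|$. We shall often use the bound
\begin{equation}\label{e:flow}
 \EE_x[W_s;\ X\text{ does not jump during }[0,s]]\ge\e^{-C_0s}.
\end{equation}
We define three measures on $\RR$, all carried by $(0,\infty)$:
\begin{align*}
 F_{x,y}(B)&=\EE_x[W_{H(y)};H(y)\in B],\\
 U_{x,y}(B)&=\EE_x\Bigl[\sum\nolimits_{t\in B,\ t>0}W_t\Ind_{\{X_t=y\}}\Bigr],\\
 N_{x,y}(B)&=\EE_x\Bigl[\sum\nolimits_{t\in B,\ 0<t<H(x)}W_t\Ind_{\{X_t=y\}}\Bigr]\qquad(x\ne y).
\end{align*}
The total mass of a measure $G$ is written $|G|$, so that $|F_{x,y}|=L_{x,y}(\rho)$. The strong Markov property gives $U_{y,y}=\sum_{m\ge1}F_{y,y}^{*m}$ and $U_{x,y}=F_{x,y}*(\delta_0+U_{y,y})$. Decomposing at the first or the last visit to $z$, we also have
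\begin{equation}\label{e:dec}
 U_{x,y}\ge F_{x,z}*U_{z,y},\qquad U_{x,y}\ge U_{x,z}*N_{z,y}\quad(z\ne y).
\end{equation}
Since $X$ passes through $y$ at speed $c(y)$, for $g\ge0$ and $B\subset(0,\infty)$ we have
\begin{equation}\label{e:occ}
 \int_BP_tg(x)\,\dd t=\int_0^\infty g(y)\,U_{x,y}(B)\,\frac{\dd y}{c(y)}.
\end{equation}

\begin{lemma}\label{l:mass}
For $x\ne y$, the masses $|F_{x,y}|$ and $|N_{x,y}|$ are positive and finite. In the recurrent case, $|F_{x,y}||F_{y,x}|=|N_{x,y}||N_{y,x}|=1$.
\end{lemma}
\begin{proof}
Let $p=\EE_x[W_{H(y)};H(y)<H(x)]$ and $r=\EE_x[W_{H(x)};H(x)<H(y)]$, and define $p',r'$ by exchanging $x$ and $y$. Irreducibility gives $p,p'>0$. By regeneration, $L_{x,x}(\rho)=r+pp'\sum_{m\ge0}(r')^m$. As this is at most $1$, we have $r,r'<1$ and $p,p'<\infty$. Likewise $|F_{x,y}|=p/(1-r)$ and $|N_{x,y}|=p/(1-r')$. Both products are therefore equal to $(L_{x,x}(\rho)-r)/(1-r)$.
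\end{proof}

Because $X$ has no positive jumps, $N_{x,z}=N_{x,y}*N_{y,z}$ when $x<y<z$. Hence there is a unique positive function $n$ with
\[
 n(x_0)=1\qquad\text{and}\qquad n(y)=n(x)|N_{x,y}|\quad\text{for }x<y.
\]
By \eqref{e:flow}, $s\mapsto\e^{C_0s}n(\phi_sx_0)$ is non-decreasing, so $n$ is locally bounded. We set
\[
 \nu(\dd y)=\frac{n(y)}{y\,c(y)}\,\dd y .
\]

\begin{lemma}\label{l:eig}
Whether or not the equation is recurrent, $\nu T_t=\e^{\rho t}\nu$ for all $t\ge0$.
\end{lemma}
\begin{proof}
By \eqref{e:fk}, we must show that $\bar\nu(\dd y)=y\nu(\dd y)$ is invariant for $P_t$. If $g\ge0$ vanishes on $(0,x]$, then the analogue of \eqref{e:occ} for $N_{x,y}$ gives
\[
 \ip{\bar\nu}{g}=n(x)\int_0^\infty\EE_x[W_rg(X_r);r<H(x)]\,\dd r .
\]
Suppose that $g$ vanishes on $(0,\phi_tx]$. Then $P_tg$ vanishes on $(0,x]$, so
\[
 \ip{\bar\nu}{P_tg}=n(x)\int_0^\infty\EE_x[W_{r+t}g(X_{r+t});r<H(x)]\,\dd r.
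\]
When $X_{r+t}>\phi_tx$, the path lies above $x$ during $[r,r+t]$, so we may replace $r<H(x)$ by $r+t<H(x)$. Since $g(X_r)=0$ for $r\le t$, the two displays are equal. Let $x\to0$ to conclude.
\end{proof}

\begin{lemma}\label{l:size}
The measure $F_{y,y}$ is absolutely continuous. For all $x,y,b>0$, the function $t\mapsto U_{x,y}((t,t+b])$ is bounded, and its logarithm is $o(t)$ as $t\to\infty$.
\end{lemma}
\begin{proof}
A return to $y$ requires a jump. If the $m$-th jump is the last one before $H(y)$, then $H(y)$ is the time of this jump plus $\int_z^y\dd w/c(w)$, where $z$ is the landing point. Given the past, $z$ has a density, and the first claim follows.

Boundedness holds because $U_{y,y}$ is the renewal measure of a sub-probability measure. Next, let $\eta>0$. The definition of $\rho$ implies $L_{y,y}(\rho-\eta)>1$, so there is a compactly supported measure $F'\le F_{y,y}$ for which $\e^{\eta s}F'(\dd s)$ is a probability measure. Blackwell's renewal theorem for this measure yields $\liminf_t\e^{\eta t}U_{y,y}((t,t+b])>0$. The same is then true of $U_{x,y}\ge F_{x,y}*U_{y,y}$.
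\end{proof}

The next lemma reduces all our convergence statements to statements about $U_{x,y}$.

\begin{lemma}\label{l:red}
Let $x>0$, $t_j\to\infty$ and $a_j>0$. Suppose that, for every $y>0$, we have $U_{x,y}(t_j+\cdot)/a_j\loc\beta(y)\Leb$ on $\RR$ for some $\beta(y)<\infty$. Then $P_{t_j}(x,\dd y)/a_j\loc\beta(y)\,\dd y/c(y)$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
By \eqref{e:flow}, $s\mapsto\e^{C_0s}\beta(\phi_sy)$ is non-decreasing, so $\beta$ is locally Riemann integrable. Divide an interval $I=[y_0,y_m)$ at the points $y_i=\phi_{i\delta}y_0$. Considering paths which do not jump during the last stretch of time, we get
\begin{equation}\label{e:low}
 P_t(x,\cdot)\ge\e^{-C_0\delta}\sum_{i<m}\int_{(t-\delta,t]}\delta_{\phi_{t-r}y_i}(\cdot)\,U_{x,y_i}(\dd r).
\end{equation}
At $t=t_j$, after division by $a_j$, the right-hand side converges in total variation to $\e^{-C_0\delta}\sum_{i<m}\beta(y_i)\Ind_{[y_i,y_{i+1})}(y)\,\dd y/c(y)$. Considering instead paths which do not jump just after time $t$, we get
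\[
 P_t(x,I)\le\e^{C_0\delta}\sum_{i<m}U_{x,y_{i+1}}((t,t+\delta]),
\]
so that $\limsup_jP_{t_j}(x,I)/a_j\le\e^{C_0\delta}\delta\sum_{i<m}\beta(y_{i+1})$. Now let $\delta\to0$ with $I$ fixed. The lower bounds converge in total variation to the claimed limit, and the upper bounds converge to its mass. This proves the lemma.
\end{proof}

\section{The asymptotic profile in the recurrent case}\label{s:rec}

In this section we assume \eqref{e:rec}, and write
\[
 U=U_{x_0,x_0},\qquad a(t)=U((t,t+1]).
\]
We say that a measure $G$ on $\RR$ is \emph{flat along} a set $D$ if $G(t+\cdot)/G((t,t+1])\loc\Leb$ as $t\to\infty$ in $D$. The key step is an entropy estimate.

\begin{lemma}\label{l:ent}
There is a set $D\subset[0,\infty)$ of density one along which $U$ is flat.
\end{lemma}
\begin{proof}
Let $F=F_{x_0,x_0}$, a probability measure with density $f$, say. Let $u$ be the density of $U$, and $g$ that of the probability measure $\sum_{m\ge1}2^{-m}F^{*m}$. Then $u\ge g$ and $u\ge g*u$ almost everywhere. The function $(f\wedge1)*(f\wedge1)$ is continuous, and positive on some interval $(\alpha,\beta)$. Its $m$-th convolution power is continuous, and positive on $(m\alpha,m\beta)$. Hence there is $s_0$ such that $g$ is bounded away from $0$ on compact subsets of $[s_0,\infty)$. In particular, $\log u$ is locally integrable there.

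Put $\Phi(r)=r-1-\log r\ge0$. Fix $R>0$ and let $t_1=s_0+R$. For almost every $t\ge t_1$, the inequality $u\ge g*u$ gives
\[
 \int_0^Rg(s)\,\Phi\Bigl(\frac{u(t-s)}{u(t)}\Bigr)\dd s\le\int_R^\infty g(s)\,\dd s+\int_0^Rg(s)\bigl(\log u(t)-\log u(t-s)\bigr)\dd s .
\]
When we integrate in $t$, the last term telescopes. Indeed, for $s\le R$ and $T\ge t_1$,
\[
 \int_{t_1}^T\bigl(\log u(t)-\log u(t-s)\bigr)\dd t\le\int_{T-R}^Tu(t)\,\dd t+\int_{s_0}^{t_1}|\log u(t)|\,\dd t,
\]
which is bounded in $T$ by Lemma~\ref{l:size}. So, for $R_0\le R$, the Ces\`aro averages in $t$ of
\[
 \int_0^{R_0}g(s)\,\Phi\bigl(u(t-s)/u(t)\bigr)\,\dd s
\]
have upper limit at most $\int_R^\infty g$. Since $R$ is arbitrary, they tend to $0$.

For each $\varepsilon>0$ there is $C_\varepsilon$ with $|r-1|\le\varepsilon+C_\varepsilon\Phi(r)$ for all $r>0$. Using the lower bound for $g$ on $[s_0,s_0+2R]$, we deduce that for each $R\ge1$ the function
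\[
 \Delta(t)=\int_{-R}^R\Bigl|\frac{u(t+s)}{u(t+s_0+R)}-1\Bigr|\,\dd s
\]
has Ces\`aro limit $0$. If $\Delta(t)\le\varepsilon<1/2$, then $|a(t)/u(t+s_0+R)-1|\le\varepsilon$, and so $\int_{-R}^R|u(t+s)/a(t)-1|\,\dd s\le2(1+2R)\varepsilon$. It follows that the increasing sets
\[
 E_j=\Bigl\{t\ge s_0:\int_{-j}^j|u(t+s)/a(t)-1|\,\dd s>1/j\Bigr\}
\]
all have density zero. Choose $\tau_j\uparrow\infty$ with $\Leb(E_j\cap[0,T])\le T/j$ for $T\ge\tau_j$, and let $D$ be the complement of $\bigcup_jE_j\cap[\tau_j,\tau_{j+1})$.
\end{proof}

\begin{lemma}\label{l:sand}
Let $G,G'$ be measures on $[0,\infty)$ with $|G||G'|=1$. Let $A_j,B_j$ be measures on $\RR$ with $B_j\ge A_j*G$ and $A_j\ge B_j*G'$. If $A_j\loc\alpha\Leb$, then $B_j\loc\alpha|G|\Leb$.
\end{lemma}
\begin{proof}
The second inequality shows that $B_j$ is bounded on compact sets. By Fatou's lemma, any vague limit point $B$ satisfies $B\ge\alpha|G|\Leb$ and $B*G'\le\alpha\Leb$. Thus $(B-\alpha|G|\Leb)*G'=0$, and $B_j$ converges vaguely to $\alpha|G|\Leb$. Let $G_R$ be the restriction of $G$ to $[0,R]$. Then $A_j*G_R\loc\alpha|G_R|\Leb$. The measure $B_j-A_j*G_R$ is non-negative, and its mass on a bounded interval $I$ tends to $\alpha(|G|-|G_R|)\Leb(I)$. Letting $R\to\infty$ gives the claim.
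\end{proof}

We can now prove our first main result.

\begin{theorem}\label{t:rec}
Assume \eqref{e:rec}. Then there is a set $D\subset[0,\infty)$ of density one such that, for every $x>0$,
\[
 \frac{\mu_t^x}{\e^{\rho t}a(t)}\loc\bar\ell(x)\,\nu\qquad\text{as }t\to\infty,\ t\in D.
\]
Any set along which $U$ is flat has this convergence property. Moreover, $\log a(t)=o(t)$ and $a(t)\to1/|L'_{x_0,x_0}(\rho)|$. If \eqref{e:pos} holds, one may take $D=[0,\infty)$.
\end{theorem}
\begin{proof}
Let $U$ be flat along $D$, and let $t_j\to\infty$ in $D$. By \eqref{e:dec},
\[
 U_{x,x_0}\ge F_{x,x_0}*U\qquad\text{and}\qquad U\ge F_{x_0,x}*U_{x,x_0}.
\]
Lemmas~\ref{l:mass} and~\ref{l:sand} give $U_{x,x_0}(t_j+\cdot)/a(t_j)\loc\ell(x)\Leb$. Next, for $y\ne x_0$,
\[
 U_{x,y}\ge U_{x,x_0}*N_{x_0,y}\qquad\text{and}\qquad U_{x,x_0}\ge U_{x,y}*N_{y,x_0},
\]
and $|N_{x_0,y}|=n(y)$ by Lemma~\ref{l:mass}. Hence $U_{x,y}(t_j+\cdot)/a(t_j)\loc\ell(x)n(y)\Leb$. The convergence now follows from Lemma~\ref{l:red} and \eqref{e:fk}, and Lemma~\ref{l:ent} provides $D$.

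The statements about $a$ are Lemma~\ref{l:size} and Blackwell's theorem, since $F_{x_0,x_0}$ has mean $|L'_{x_0,x_0}(\rho)|$. Finally, the renewal measure of an absolutely continuous law with finite mean is flat along $[0,\infty)$; see \cite[\S VII.1]{Asm}.
\end{proof}

Nothing more can be said in general about the size of the exceptional set.

\begin{proposition}\label{p:sharp}
Let $\varepsilon(t)>0$ tend to $0$ as $t\to\infty$. There are a recurrent equation with $c(x)=x$ and times $t_j\to\infty$ such that any set $D$ for which \eqref{e:main} holds is disjoint from $[(1-\varepsilon(t_j))t_j,t_j]$ for all large $j$.
\end{proposition}
\begin{proof}
Let $K$ be continuous, equal to $0$ on $(0,\e^2]$ and to $1$ on $[\e^3,\infty)$. Take
\[
 \bar k(x,y)=K(x)\,y^{-1}b(-\log y)\Ind_{\{y<1\}},\qquad b=\sum_{j\ge1}2^{-j}b_j,
\]
where $b_j$ is the probability density proportional to $\e^r$ on $(2t_j/3,t_j]$, and $t_{j+1}>2t_j$. The standing assumptions hold and $X$ is recurrent, so $\rho=1$, $W\equiv1$ and \eqref{e:rec} holds. With $x_0=1$, we have $F_{1,1}=F_0*b$, where $F_0$ is the law of the first jump time. Put $\varphi=\Ind_{(0,1)}$ and $v=\varphi*(\delta_0+U)$. Then
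\[
 P_t(1,(1,\e))=v(t),\qquad P_t(1,(\e,\e^2))=v(t-1).
\]
As $n=1$ on $[1,\e^2]$, the convergence \eqref{e:main} forces $v(t-1)/v(t)\to1$ along $D$.

Suppose that $t_1,\dots,t_{j-1}$ have been chosen. Let $U_j=\sum_{m\ge0}(F_0*\sum_{i<j}2^{-i}b_i)^{*m}$. The measure in parentheses has mass less than $1$ and an exponential moment. Hence $v_j=\varphi*U_j$ satisfies $v_j(t)\le C\e^{-\eta t}$, with $C,\eta>0$ not depending on $t_j$. Before time $t_j$, at most one excursion can involve $b_j$, and none can involve $b_i$ with $i>j$. So on $[0,t_j]$,
\[
 v=v_j+w_j,\qquad\text{where}\quad w_j=2^{-j}\,\varphi*U_j*U_j*F_0*b_j .
\]
Since $b_j(r-1)\le\e^{-1}b_j(r)$ for $r\le t_j$, we have $w_j(t-1)\le\e^{-1}w_j(t)$ for $t\le t_j$. Furthermore, for $2t_j/3+5\le t\le t_j$,
\[
 w_j(t)\ge2^{-j}\e^{t-t_j}\int_0^5\e^{-r}(\varphi*F_0)(r)\,\dd r,
\]
and the integral is a positive constant. We can therefore choose $t_j$ so large that $v_j(t-1)\le w_j(t)/10$ on $[(1-\varepsilon(t_j))t_j,t_j]$. On this interval, $v(t-1)<v(t)/2$.
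\end{proof}

\section{Removing the exceptional times}\label{s:all}

In the last example, a small particle spends a long time growing with no randomness at all. We now exclude this, without assuming recurrence.

\begin{assumption}\label{a:ends}
There is a $\mathcal C^1$ function $V\colon(0,\infty)\to(0,\infty)$ such that $\cA V/V$ is bounded above, and each boundary point $\partial\in\{0,\infty\}$ has at least one of the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is \emph{subcritical}: $\limsup_{x\to\partial}\cA V(x)/V(x)<\rho$.
\item It is \emph{non-degenerate}: $\liminf_{x\to\partial}\uc(x)>0$, and there is a non-zero $\pi\in L^1_+((-\infty,0))$ such that $\bar k(x,y)\ge y^{-1}\pi(\log(y/x))$ for all $x$ near $\partial$ and all $y<x$.
\end{enumerate}
\end{assumption}

The choice $V(x)=x$ gives $\cA V/V=\uc$. Bertoin's criterion for exponential convergence \cite[Theorem 1.2]{Ber} is that both boundary points be subcritical for this $V$. Property (b) involves neither $V$ nor $\rho$. It holds for every self-similar kernel if $K$ and $\uc$ are bounded away from $0$ near $\partial$.

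We keep Assumption~\ref{a:ends} in force in this section and the next. Put $\uV(x)=V(x)/x$, $\chi=\cA V/V-\rho$ and $C_1=\sup\chi^+$. By Dynkin's formula,
\begin{equation}\label{e:V}
 W_t\uV(X_t)\exp\Bigl(-\int_0^t\chi(X_s)\,\dd s\Bigr)
\end{equation}
is a non-negative local martingale, and hence a supermartingale. It is shown in \cite[Section 2]{Ber} that $\ell$ is bounded away from $0$ and $\infty$ on compact sets, and that $W_t\ell(X_t)$ is a supermartingale. The latter is right-continuous, as one sees by applying dominated convergence to the event that no jump occurs in a short time. It defines the law $\QQ_x$ of a Markov process with lifetime $\zeta$, such that
\[
 \QQ_x(\Omega',\ \sigma<\zeta)=\ell(x)^{-1}\EE_x[W_\sigma\ell(X_\sigma);\ \Omega',\ \sigma<\infty]
\]
for stopping times $\sigma$ and events $\Omega'\in\mathcal F_\sigma$.

Call a measurable function $g$ \emph{admissible} if $0\le g\le\min(\ell,\uV)$. Optional stopping at $H(y)$ shows that $F_{z,y}((0,b])$ is at most $\ell(z)/\ell(y)$ and at most $\e^{C_1b}\uV(z)/\uV(y)$. So, given $y$ and $b$, there is a constant $C$ such that
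\begin{equation}\label{e:adm}
 z\mapsto C^{-1}U_{z,y}(B)\ \text{ is admissible for every Borel set }B\subset(0,b].
\end{equation}

We shall cut the path of $X$ into consecutive \emph{steps}. Fix $A,\eta_0>0$ and a relatively closed interval $S\subset(0,\infty)$ such that $\chi\le-\eta_0$ outside $S$. A step begun outside $S$ lasts until $X$ enters $S$. A step begun at $z\in S$ lasts for a time $H(z)\wedge A$ or, in a second version, for a time $A$. In both versions, finitely many steps occur in bounded time. Each completed step begun in $S$ is labelled a success or a failure, as a function of the path during that step and of an independent uniform variable. Let $M_t$ be the number of successes completed by time $t$.

\begin{lemma}\label{l:count}
Suppose that $p>0$ and that, for every $z\in S$, the $\QQ_z$-probability that the first step is completed and is a failure is at most $1-p$. Then there are $\delta,\eta,C>0$, depending only on $p,A,\eta_0$ and $C_1$, such that for all $x,t>0$ and all admissible $g$,
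\[
 \EE_x[W_tg(X_t);M_t<\delta t]\le C\bigl(\ell(x)+\uV(x)\bigr)\e^{-\eta t}.
\]
\end{lemma}
\begin{proof}
Let $I_t$ be the number of steps begun in $S$ and completed by time $t$. On the event $\{I_t<\delta_1t\}$, the process spends a time at most $A(\delta_1t+1)$ in $S$, so
\[
 \int_0^t\chi(X_s)\,\dd s\le(C_1+\eta_0)A(\delta_1t+1)-\eta_0t .
\]
For small $\delta_1$, the supermartingale \eqref{e:V} shows that this event contributes at most $C\uV(x)\e^{-\eta_0t/2}$.

Now let $m=\lceil\delta_1t\rceil$, and let $M$ be the number of successes among the first $m$ steps begun in $S$. By the strong Markov property, the $\QQ_x$-expectation of $2^{-M}$, on the event that these steps are completed, is at most $(1-p/2)^m$. So the event $\{I_t\ge\delta_1t,\ M_t<\delta t\}$ contributes at most $\ell(x)2^{\delta t}(1-p/2)^{\delta_1t}$. It remains to take $\delta$ small.
\end{proof}

For the rest of this section, $S$ is obtained from $(0,\infty)$ by removing a small open neighbourhood of each subcritical boundary point. Let $f_z(r)$ be a jointly measurable density of $F_{z,z}$.

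\begin{lemma}\label{l:over}
There are $A,s_1,p>0$ such that, for all $z\in S$ and $0<s\le s_1$,
\[
 \int_0^{A-s}\min\bigl(f_z(r),f_z(r+s)\bigr)\,\dd r\ge p .
\]
\end{lemma}
\begin{proof}
By compactness, it is enough to treat $z$ in a neighbourhood of a given point of $(0,\infty)$, or of a non-degenerate boundary point. There, it suffices to find functions $0\le\lambda_z\le f_z$, supported in a common bounded interval, such that $\|\lambda_z\|_1$ is bounded away from $0$ and $\|\lambda_z(\cdot+s)-\lambda_z\|_1\to0$ uniformly as $s\to0$.

The function $j_w(r)=\bar k(w,\phi_{-r}w)\,c(\phi_{-r}w)$ is the rate of the jumps from $w$ which set the process back by a time $r$ along the flow. Keeping only the excursions with one jump, we find
\[
 f_z(r)\ge\e^{-C_0r}\int_0^rj_{\phi_vz}(r)\,\dd v .
\]
Near a point of $(0,\infty)$, take $\lambda_z(r)=\e^{-C_0A}\Ind_{\{0<r<A\}}\int_0^rj_{\phi_vz}(r)\,\dd v$. This is continuous in $z$ as an element of $L^1$, because $w\mapsto j_w$ is. At the given point it is non-zero for large $A$, since otherwise $X$ could never jump across that point. The required properties follow.

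Near a non-degenerate boundary point, we may suppose that $\pi$ is supported in $[-B,-1/B]$, and that $c_-\le\uc\le c_+$ with $c_->0$. Put $\xi_w(r)=\log(w/\phi_{-r}w)$. For $w$ close enough to the boundary point, $c_-\le\xi_w'\le c_+$ on $[0,B/c_-]$, and
\[
 j_w(r)\ge\pi(-\xi_w(r))\,\xi_w'(r)\ge c_-\pi(-\xi_w(r))=:\tilde\jmath_w(r).
\]
The functions $\tilde\jmath_w$ are supported in $[1/(Bc_+),B/c_-]$ and have integral at least $c_-\|\pi\|_1/c_+$. They are uniformly continuous under translation in $L^1$. Indeed, this is clear when $\pi$ is Lipschitz, and replacing $\pi$ by a function $\tilde\pi$ supported in the same interval changes $\tilde\jmath_w$ by at most $\|\pi-\tilde\pi\|_1$. We may thus take $\lambda_z=\e^{-C_0B/c_-}\int_0^{1/(Bc_+)}\tilde\jmath_{\phi_vz}\,\dd v$.
\end{proof}

\begin{proposition}\label{p:shift}
For all $x,\varepsilon>0$ there are $C,\eta>0$ such that, for all large $t$, uniformly over $0<s\le s_1$ and admissible $g$,
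\[
 |P_{t+s}g(x)-P_tg(x)|\le5\varepsilon P_tg(x)+C\e^{-\eta t}.
\]
\end{proposition}
\begin{proof}
We may assume that $\varepsilon<1/20$. We use steps of duration $H(z)\wedge A$ from $z\in S$. Let
\[
 \beta_z(r)=\tfrac12\min\bigl(f_z(r),f_z(r+s)\bigr)\Ind_{\{0<r<A-s\}},
\]
so that $\beta_z(r)+\beta_z(r-s)\le f_z(r)$. If a step from $z$ returns to $z$ at time $r<A$, give it the mark $0$ with probability $\beta_z(r)/f_z(r)$, and the mark $1$ with probability $\beta_z(r-s)/f_z(r)$. The successes are the marked steps. Let $J_t$ be the sum of the marks of the steps completed by time $t$.

Under $\QQ_z$, the return time has density $f_z$. So the first step is a success with probability $2\|\beta_z\|_1\ge p$, and Lemma~\ref{l:count} applies. Moreover, the two marks are equally likely and lead to the same end point $z$. Under $\QQ_x$, the successive marks can therefore be taken from a sequence of independent fair coins. By Hoeffding's inequality,
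\begin{equation}\label{e:hoef}
 \QQ_x\bigl(M_t\ge m_0,\ |J_t-M_t/2|>\varepsilon M_t/2\bigr)\le\sum_{m\ge m_0}2\e^{-\varepsilon^2m/2}.
\end{equation}

When weighted by $W$, the duration of a step with mark $0$ has density $\beta_z$, and that of a step with mark $1$ has density $\beta_z(\cdot-s)$. Decompose according to the number of steps completed by time $t$ and their labels, and apply the strong Markov property. Changing one mark from $0$ to $1$ then has the same effect as replacing $t$ by $t-s$. Hence
\[
 \EE_x[W_tg(X_t);M_t=m,J_t=j]=\binom mjG_m(t-js),
\]
where $G_m(r)=\EE_x[W_rg(X_r);M_r=m,J_r=0]$ for $r\ge0$, and $G_m(r)=0$ for $r<0$.

Let $\mathcal I=\{(m,j):m\ge\delta t,\ |j-m/2|\le\varepsilon m\}$. Lemma~\ref{l:count} and \eqref{e:hoef}, applied at times $t$ and $t+s$, give
\begin{align*}
 P_tg(x)&=\sum_{(m,j)\in\mathcal I}\binom mjG_m(t-js)+O(\e^{-\eta t}),\\
 P_{t+s}g(x)&=\sum_{(m,j)\in\mathcal I}\binom m{j+1}G_m(t-js)+O(\e^{-\eta t}),
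\end{align*}
for some $\eta>0$, uniformly in $s$ and $g$. The ratio of the binomial coefficients is $(m-j)/(j+1)$. For large $t$, this is within $5\varepsilon$ of $1$ throughout $\mathcal I$.
\end{proof}

\begin{theorem}\label{t:all}
Under Assumption~\ref{a:ends}, the following hold.
\begin{enumerate}
\item For all $x>0$, $s\in\RR$ and non-zero continuous $f\ge0$ with compact support, $T_{t+s}f(x)/T_tf(x)\to\e^{\rho s}$ as $t\to\infty$.
\item For all $x,y>0$, the measure $U_{x,y}$ is flat along $[0,\infty)$.
\item If the equation is recurrent, then \eqref{e:main} holds with $D=[0,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The function $g(y)=f(y)/y$ is a multiple of an admissible function. By \eqref{e:low} and Lemma~\ref{l:size}, $P_tg(x)\ge\e^{-o(t)}$. Proposition~\ref{p:shift} gives the claim for $0<s\le s_1$, and the general case follows by iteration.

(ii) Put $\alpha(t)=U_{x,y}((t,t+1])$. For $B\subset(0,b]$ and $g(z)=U_{z,y}(B)$, we have $P_tg(x)=U_{x,y}(t+B)$. By \eqref{e:adm}, Proposition~\ref{p:shift} and Lemma~\ref{l:size},
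\[
 \sup_{0\le s\le s_1}\ \sup_{B\subset(0,b]}|U_{x,y}(t+s+B)-U_{x,y}(t+B)|=o\bigl(U_{x,y}((t,t+b])\bigr).
\]
Taking $B=(0,1]$ shows that $\alpha(t+s)/\alpha(t)\to1$, locally uniformly in $s\in\RR$. The right-hand side is therefore $o(\alpha(t))$ for every $b$, and by iteration we may replace $s_1$ by $1$. Averaging over $s\in[0,1]$, we obtain
\[
 U_{x,y}(t+B)=\int_B\alpha(t+r)\,\dd r+o(\alpha(t))=\alpha(t)\bigl(\Leb(B)+o(1)\bigr),
\]
uniformly in $B\subset(0,b]$. Replacing $t$ by $t-b/2$ gives the claim.

(iii) This follows from (ii) and Theorem~\ref{t:rec}.
\end{proof}

\section{The asymptotic profile without recurrence}\label{s:trans}

For a transient equation, the particles of moderate mass at a late time may have come from near $0$ or from near $\infty$, and these two origins lead to different profiles. We show that the normalised solution converges when one of them is subcritical.

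For an interval $E$, define $U^E_{x,y}$ like $U_{x,y}$, but counting only the visits made before $X$ is first outside $E$.

\begin{lemma}\label{l:exit}
Suppose that $E=[b,\infty)$ and $\infty$ is subcritical, or that $E=(0,b]$ and $0$ is subcritical. For each $y$ there are $C,\eta>0$ such that, for all $x>0$ and $t\ge0$,
\[
 U^E_{x,y}((t,t+1])\le C\bigl(\ell(x)+\uV(x)\bigr)\e^{-\eta t}.
\]
\end{lemma}
\begin{proof}
Obtain $S$ by removing a small open neighbourhood of the subcritical boundary point in question, so that $S\cap E$ is a compact interval. Use steps of duration $A$, and call a step a success if $X$ is outside $E$ at some time during it. Fix $z'\notin E$. From any $z\in S\cap E$, the process can follow the flow to $\max(S\cap E)$ and then reach $z'$. So for large $A$,
\[
 \QQ_z(H(z')<A)=\ell(z')F_{z,z'}((0,A))/\ell(z)
\]
is bounded away from $0$ on $S\cap E$. With $g(z)=U_{z,y}((0,1])$, we have
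\[
 U^E_{x,y}((t,t+1])\le\EE_x[W_tg(X_t);M_t=0],
\]
and we conclude by \eqref{e:adm} and Lemma~\ref{l:count}.
\end{proof}

When mass arrives from $\infty$, it does so by jumps, and we need to control these. We shall suppose that there are $b_0,\gamma,\Lambda>0$ such that
\begin{equation}\label{e:comp}
 \inf_{w\ge b_0}\uc(w)>0\qquad\text{and}\qquad\Lambda^{-1}\le w^\gamma z^{1-\gamma}\,\bar k(w,z)\le\Lambda\quad\text{for }w\ge b_0,\ z<w.
\end{equation}
This makes $\infty$ non-degenerate. For $\gamma=2$, the second condition says that the kernel is comparable to the uniform one. We write $a_x(t)=U_{x,x_0}((t,t+1])$.

\begin{theorem}\label{t:trans}
Suppose that Assumption~\ref{a:ends} holds. The equation may be recurrent or transient.
\begin{enumerate}
\item If $\infty$ is subcritical, then for every $x>0$,
\[
 \frac{\mu_t^x}{x\e^{\rho t}a_x(t)}\loc\nu\qquad\text{as }t\to\infty.
\]
\item If $0$ is subcritical and \eqref{e:comp} holds, the same is true with $\nu$ replaced by a measure $\tilde\nu(\dd y)=\tilde n(y)\,\dd y/(yc(y))$. The function $\tilde n$ is positive and does not depend on $x$, and $\ip{\tilde\nu}{\cA f}=\rho\ip{\tilde\nu}{f}$ for every $\mathcal C^1$ function $f$ with compact support.
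\end{enumerate}
\end{theorem}
\begin{proof}
Fix $x$ and put $n_t(y)=U_{x,y}((t,t+1])/a_x(t)$. In view of Theorem~\ref{t:all}(ii), Lemma~\ref{l:red} and \eqref{e:fk}, we need to find the limit of $n_t(y)$ for each $y$. The function $\alpha(t)=U_{x,y}((t,t+1])$ is bounded, and $\alpha(t+s)/\alpha(t)\to1$ locally uniformly in $s$. Hence, for each $\eta>0$, there is $C$ such that
\begin{equation}\label{e:pot}
 \alpha(t+r)\le C\e^{\eta|r|}\alpha(t)\qquad\text{for all }r\in\RR\text{ and all large }t.
\end{equation}

(i) Let $z<y$ and $E=[z,\infty)$. A path which is below $z$ must hit $z$ before it can visit $y$. Therefore $N_{z,y}\le U^E_{z,y}$, and decomposing at the last visit to $z$ gives
\[
 0\le U_{x,y}-U_{x,z}*N_{z,y}\le U^E_{x,y}.
\]
By Lemma~\ref{l:exit}, both $N_{z,y}$ and $U^E_{x,y}$ have exponentially decaying tails. Lemma~\ref{l:size}, \eqref{e:pot} and dominated convergence yield $n_t(y)/n_t(z)\to|N_{z,y}|=n(y)/n(z)$. Since $n_t(x_0)=1$, we have $n_t(y)\to n(y)$.

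(ii) We proceed in three steps.

\emph{Step 1: bounds.} Given a compact set, follow the flow to a point above it and then apply \eqref{e:dec}. This gives $C,R$ such that $U_{x,w}((t,t+1])\le CU_{x,x_0}((t,t+R])$ for all $w$ in the set and all $t\in\RR$. By \eqref{e:pot}, for each $\eta>0$ and all large $t$,
\begin{equation}\label{e:locb}
 U_{x,w}((t+r,t+r+1])\le C\e^{\eta|r|}a_x(t)\qquad\text{for }r\in\RR,\text{ locally uniformly in }w.
\end{equation}
For $b\ge b_0$, define
\[
 \Psi_b=\int_b^\infty w^{-\gamma}U_{x,w}\,\frac{\dd w}{c(w)},\qquad\psi_t(b)=\frac{\Psi_b((t,t+1])}{a_x(t)}=\int_b^\infty w^{-\gamma}n_t(w)\,\frac{\dd w}{c(w)}.
\]
By \eqref{e:occ} and the compensation formula, the weighted intensity of jumps from $\dd w$ to $\dd z$ at time $\dd t$ is $U_{x,w}(\dd t)\,\bar k(w,z)\,\dd z\,\dd w/c(w)$. Consider a jump from above $b$ into $(b/2,b)$, followed by the flow up to $b$. By \eqref{e:flow} and \eqref{e:comp}, there are $C,R$ not depending on $b$ such that
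\begin{equation}\label{e:flux}
 b^\gamma\Psi_b((t,t+1])\le CU_{x,b}((t,t+R])\qquad\text{for all }t\in\RR.
\end{equation}
In particular, the bound \eqref{e:locb} also holds for $\Psi_b$. Since $U_{x,w}$ is flat, \eqref{e:flux} shows that, for each $w\ge b_0$, we have $w^\gamma\psi_t(w)\le2CR\,n_t(w)$ for all large $t$. As $\psi_t$ is non-increasing,
\[
 \psi_t(b_0)\ge\int_{b_0}^bw^{-\gamma}n_t(w)\,\frac{\dd w}{c(w)}\ge\psi_t(b)\,\frac{\log(b/b_0)+o(1)}{2CR\|\uc\|_\infty}\qquad\text{as }t\to\infty.
\]
The left-hand side is bounded, so
\begin{equation}\label{e:tight}
 \bar\psi(b):=\limsup_{t\to\infty}\psi_t(b)\longrightarrow0\qquad\text{as }b\to\infty.
\end{equation}

\emph{Step 2: an equation for the limit points.} For $b\ge b_0$ and $y<b<w$, put
\[
 \Gamma^b_{w,y}=\int_0^b\bar k(w,z)\,U^{(0,b]}_{z,y}\,\dd z,\qquad\Gamma^b_y=\int_0^bz^{\gamma-1}U^{(0,b]}_{z,y}\,\dd z.
\]
By \eqref{e:comp},
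\begin{equation}\label{e:gam}
 \Lambda^{-1}w^{-\gamma}\Gamma_y^b\le\Gamma^b_{w,y}\le\Lambda w^{-\gamma}\Gamma^b_y.
\end{equation}
We have $\int_0^bz^{\gamma-1}\uV(z)\,\dd z<\infty$, because $\cA V(b)<\infty$. The same holds with $\ell$ in place of $\uV$, by optional stopping of $W_t\ell(X_t)$ at the first jump time under $\PP_b$. By Lemma~\ref{l:exit}, the non-zero measure $\Gamma_y^b$ therefore has an exponential moment.

Decomposing at the last jump from above $b$ to below $b$, we get
\[
 U_{x,y}=U^{(0,b]}_{x,y}+\int_b^\infty U_{x,w}*\Gamma^b_{w,y}\,\frac{\dd w}{c(w)}.
\]
Evaluate this on $(t,t+1]$, divide by $a_x(t)$, and split the integral at $b'>b$. The first term tends to $0$ by Lemmas~\ref{l:exit} and~\ref{l:size}. On $(b,b')$ we use the flatness of $U_{x,w}$ and dominated convergence, which \eqref{e:locb} justifies. On $(b',\infty)$ we use \eqref{e:gam} and the same domination for $\Psi_{b'}$. The result is
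\[
 \limsup_{t\to\infty}\Bigl|n_t(y)-\int_b^{b'}n_t(w)|\Gamma^b_{w,y}|\,\frac{\dd w}{c(w)}\Bigr|\le\Lambda|\Gamma^b_y|\,\bar\psi(b').
\]
By \eqref{e:locb}, every sequence of times tending to $\infty$ has a subsequence along which $n_t$ converges weakly-$*$ in $L^\infty$ on each compact set. The last display and \eqref{e:tight} show that, along this subsequence, $n_t$ converges pointwise to a finite function $\tilde n\ge0$ with $\tilde n(x_0)=1$ and
\begin{equation}\label{e:cone}
 \tilde n(y)=\int_b^\infty\tilde n(w)|\Gamma^b_{w,y}|\,\frac{\dd w}{c(w)}\qquad\text{for all }b\ge b_0\text{ and }y<b.
\end{equation}

\emph{Step 3: uniqueness.} Let $n_1$ be a finite non-negative solution of \eqref{e:cone}. By \eqref{e:gam}, for all $y<b$, the ratio $n_1(y)/|\Gamma^b_y|$ is within a factor $\Lambda$ of $\int_b^\infty w^{-\gamma}n_1(w)\,\dd w/c(w)$. As $b$ is arbitrary, $n_1$ is either identically zero or everywhere positive. Moreover, if $n_2$ is a positive solution, then
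\[
 \sup(n_1/n_2)\le\Lambda^4\inf(n_1/n_2).
\]
Apply this to the non-negative solution $n_1-\lambda n_2$, where $\lambda=\inf(n_1/n_2)$, to find that $n_1=\lambda n_2$. Thus $\tilde n$ is positive and depends neither on the subsequence nor on $x$, and $n_t\to\tilde n$.

Finally, let $f$ be $\mathcal C^1$ with compact support, and put $g(y)=f(y)/y$. Dynkin's formula and \eqref{e:occ} give
\[
 \frac{P_{t+1}g(x)-P_tg(x)}{a_x(t)}=\int_0^\infty\frac{\cA f(w)-\rho f(w)}w\,n_t(w)\,\frac{\dd w}{c(w)}.
\]
The left-hand side tends to $0$. The function $(\cA f(w)-\rho f(w))/w$ is bounded, vanishes near $0$, and is $O(w^{-\gamma})$ at $\infty$. By \eqref{e:tight}, the right-hand side tends to $\ip{\tilde\nu}{\cA f-\rho f}$.
\end{proof}

\section{The case of asymptotically linear growth}\label{s:lin}

We now specialise to self-similar kernels,
\[
 k(x,y)=\frac{K(x)}x\,\wp(y/x),\qquad\int_0^1u\wp(u)\,\dd u=1.
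\]
We suppose that $u^{2-\gamma}\wp(u)$ is bounded away from $0$ and $\infty$ for some $\gamma>0$. We also suppose that $\uc$ and $K$ are positive and continuous, with finite positive limits $c_\partial$ and $K_\partial$ at each $\partial\in\{0,\infty\}$. The standing assumptions and \eqref{e:comp} then hold, and both boundary points are non-degenerate. The function
\[
 \kappa_\partial(\theta)=c_\partial\theta+K_\partial\Bigl(\int_0^1u^\theta\wp(u)\,\dd u-1\Bigr),\qquad\theta>1-\gamma,
\]
is convex and tends to $\infty$ at both ends of its domain. Let $\rho_\partial$ be its minimum, attained at $\theta_\partial$. When $\wp\equiv2$, we have $\rho_\partial=2\sqrt{2c_\partial K_\partial}-c_\partial-K_\partial$.

\begin{corollary}\label{c:lin}
We have $\rho\ge\max(\rho_0,\rho_\infty)$. Unless the equation is transient and $\rho=\rho_0=\rho_\infty$, the measure $\mu_t^x/(x\e^{\rho t}a_x(t))$ converges locally in total variation, as $t\to\infty$, to an eigenmeasure which does not depend on $x$. In particular, this is so whenever $\rho_0\ne\rho_\infty$.
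\end{corollary}
\begin{proof}
Let $L^\partial$ be the function $L_{1,1}$ for the equation with constant coefficients $c_\partial$ and $K_\partial$. For that equation, tilting by the martingale $\e^{-\rho_\partial t}\mathcal E_tX_t^{\theta_\partial-1}$ turns $\log X$ into a centred L\'evy process without positive jumps, as in \cite[Section 6]{BW}. This process returns to its starting point almost surely. So $L^\partial(\rho_\partial)=1$, and $L^\partial(q)>1$ for $q<\rho_\partial$.

Now write $L_{x,x}(q)$ as a sum, over the number of jumps in the excursion, of integrals over the positions before and after each jump, measured in units of $x$. The domains of integration do not depend on $x$, and as $x\to\partial$ the integrands converge pointwise to those of $L^\partial(q)$. By Fatou's lemma, if $q<\rho_\partial$ then $L_{x,x}(q)>1$ for some $x$. Hence $\rho\ge\rho_\partial$.

If the equation is recurrent, apply Theorem~\ref{t:all}(iii) with $V(x)=x$, noting that $a_x(t)/a(t)\to\ell(x)$. If $\rho_\partial<\rho$ for some $\partial$, take $V(x)=x^{\theta_\partial}$. Then $\cA V/V$ is bounded and tends to $\rho_\partial$ at $\partial$, so Theorem~\ref{t:trans} applies.
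\end{proof}

The excluded case is a true exception, even for the simplest kernel. Let $\Pi_t$ be the measure $y\mu_t^1(\dd y)$, restricted to $[1,2]$ and normalised to be a probability measure.

\begin{theorem}\label{t:tie}
Let $k(x,y)=2/x$. There is a smooth growth rate with $1/2\le\uc\le1$ and $c_0=c_\infty=1$ such that $\Pi_t$ does not converge weakly along any set of times of positive lower density.
\end{theorem}
\begin{proof}
Let $1/2=\alpha_0<\alpha_1<\dotsb$ increase to $1$. We construct growth rates $c^j$ and times $\tau_j\uparrow\infty$ by induction, starting from $\uc^0\equiv1/2$ and $\tau_0=1$. We obtain $\uc^j$ from $\uc^{j-1}$ by raising it, smoothly and monotonically, to the constant value $\alpha_j$ near $0$ if $j$ is odd, and near $\infty$ if $j$ is even. No change is made on $[\e^{-\tau_{j-1}},\e^{\tau_{j-1}}]$.

For the $j$-th equation, put $\theta_j=\sqrt{2/\alpha_j}-1>0$, $r_j=2\sqrt{2\alpha_j}-\alpha_j-1$ and $V(x)=x^{\theta_j}$. Then
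\[
 \cA V/V=r_j-\theta_j(\alpha_j-\uc^j)\le r_j .
\]
Thus $\e^{-r_jt}\mathcal E_tX_t^{\theta_j-1}$ is a supermartingale, and $\rho\le r_j$. By Corollary~\ref{c:lin}, $\rho=r_j$. The point $\infty$ is subcritical when $j$ is odd, and $0$ is subcritical when $j$ is even. By Theorem~\ref{t:trans}, the measures $\Pi_t$ for this equation converge to a limit $\Pi^j$, with density $n_j/c^j$ on $[1,2]$. Here $n_j$ is a multiple of $n$ if $j$ is odd, and of $\tilde n$ if $j$ is even. Choose $\tau_j\ge\tau_{j-1}+1$ so large that $\uc^j$ is constant on each side of $[\e^{-\tau_j},\e^{\tau_j}]$, and that $\Pi_t$ is within $1/j$ of $\Pi^j$ in total variation for $t\ge\tau_j/j$.

Let $c=\lim c^j$. Since $\uc\le1$, a path which starts from $1$ and is in $[1,2]$ at a time $t\le\tau_j$ has not left $[\e^{-\tau_j},\e^{\tau_j}]$. So, for the final equation too, $\Pi_t$ is within $1/j$ of $\Pi^j$ when $\tau_j/j\le t\le\tau_j$. A set of positive lower density meets all but finitely many of these intervals. It thus suffices to show that $\Pi^j$ does not converge weakly.

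To this end, consider the downward flux across $y$,
\[
 m_j(y)=\int_y^\infty(y/w)^2\,n_j(w)\,\frac{\dd w}{c^j(w)}.
\]
We claim that, for $y\in[1,2]$,
\begin{equation}\label{e:sign}
 m_j(y)\le\tfrac12(\theta_j+1)\,n_j(y)\ \text{ if $j$ is odd},\qquad m_j(y)\ge\tfrac12(\theta_j+1)\,n_j(y)\ \text{ if $j$ is even}.
\end{equation}
Let $j$ be odd, and let $\sigma$ be the first time at which $X$ is below $y$. The definition of $n$ and the compensation formula give $m_j(y)=n_j(y)\EE_y[W_\sigma;\sigma<\infty]$. The variable $X_\sigma/y$ is independent of $W_\sigma$ and has density $2u$ on $(0,1)$, so its moment of order $\theta_j-1$ is $2/(\theta_j+1)$. Optional stopping of $W_tX_t^{\theta_j-1}$ at $\sigma$ gives the first inequality.

Let $j$ be even. We may take $b_0=1$ in \eqref{e:comp}, and then \eqref{e:cone} reads
\[
 n_j(y)=m_j(b)\int_0^b\frac{2z}{b^2}\,\bigl|U^{(0,b]}_{z,y}\bigr|\,\dd z\qquad\text{for }b>y.
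\]
Write $b=\phi_sy$. By \eqref{e:flow} and optional stopping, $|U^{(0,b]}_{z,y}|\le\e^{C_0s}|F_{z,b}|\le\e^{C_0s}(z/b)^{\theta_j-1}$. Integrating, and letting $s\to0$, gives the second inequality.

In both cases, the eigenmeasure satisfies $\ip{\cdot}{\cA f-r_jf}=0$ for $\mathcal C^1$ functions $f$ with compact support in $(1,2)$. For even $j$ this is part of Theorem~\ref{t:trans}. For odd $j$ it follows from Lemma~\ref{l:eig} and Dynkin's formula, since $m_j$ is finite. As $\uc^j=1/2$ on $[1,2]$, this equation and the definition of $m_j$ give, for a continuous version of $n_j$,
\begin{equation}\label{e:ode}
 yn_j'=2m_j-(2r_j+1)n_j,\qquad ym_j'=2m_j-2n_j\qquad\text{on }(1,2).
\end{equation}

Suppose that $\Pi^j$ converges weakly. A solution of the linear system \eqref{e:ode} is determined by its first component. Since $\int_1^2n_j(y)\,\dd y/c(y)=1$ and $r_j\to2\sqrt2-2$, the pairs $(n_j,m_j)$ converge uniformly on $[1,2]$ to a non-zero solution $(n_\infty,m_\infty)$ of the limiting system. As $\theta_j\to\sqrt2-1$, the two inequalities \eqref{e:sign} force $m_\infty=n_\infty/\sqrt2$. The first equation in \eqref{e:ode} then gives $yn_\infty'=(3-3\sqrt2)n_\infty$, whereas the second gives $yn_\infty'=(2-2\sqrt2)n_\infty$. This is a contradiction.
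\end{proof}

By Theorem~\ref{t:rec}, the equation just constructed is transient, so recurrence cannot be omitted from that theorem. The intermediate equations with $j\ge1$ are transient as well, because $\chi\le0$ everywhere and $\chi<0$ on $[1,2]$, so that optional stopping of \eqref{e:V} at $H(1)$ gives $L_{1,1}(\rho)<1$. They are examples in which Theorem~\ref{t:trans} yields an asymptotic profile although \eqref{e:rec} fails.

\end{document}
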